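\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={16cm,22.5cm}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{stat}{Statement}[section]

\newcommand{\ds}{\displaystyle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EXP}{\mathrm{e}}
\newcommand{\ph}{\varphi}
\newcommand{\sk}[1]{\langle #1\rangle}
\newcommand{\bin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\bM}{\overline{\mathsf{M}}{}}
\newcommand{\bPsi}{\overline{\Psi}{}}
\newcommand{\bPhi}{\overline{\Phi}{}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bl}{\mathtt{b}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent\textbf{Proof.} }
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Four-Simplex Equation from the Binomial Theorem.}
\author{Claude}
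\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof that Sergeev's $q$-oscillator and dilogarithmic ``Five-legs'' solve the quantum four-simplex equation. The hard ingredient of the original proof, the ``Star-Star'' relation, turns out to be the Fourier image of an identity which holds by cancellation. One computation serves for both solutions, and the only summation formula it quotes is the $q$-binomial theorem, as a series or as an integral.
\end{abstract}

\tableofcontents

\section{Introduction}

The $4$-simplex equation is the four-dimensional member of the family which begins with the Yang--Baxter and tetrahedron equations. Kashaev and Sergeev \cite{KS} obtained solutions of it from the pentagon equation. Sergeev \cite{S} later replaced the pentagon equation by an algebra, whose structure constants he called ``Five-legs''. His principal result (Statements 4.1, 7.3 and 7.4 of \cite{S}) is that a certain pair of ``Five-legs'', made either of $q$-factorials or of Faddeev's quantum dilogarithms, satisfies three consistency equations and hence gives an $R$-matrix for the $4$-simplex equation.

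The proof in \cite{S} cuts the consistency equations into blocks and recognises known identities in them. Five identities are quoted: two $q$-hypergeometric sums, an integral which stands for both of these, and two ``Star-Star'' relations. The last two carry the difficulty, since they equate sums which are not evaluated in closed form. The discrete one is proved in \cite{BS} by means of Sears' transformation of a balanced ${}_4\phi_3$ series.

We show that no transformation theory is needed. \emph{The ``Star-Star'' block is the Fourier transform of another block of the same equations, the associativity of the splitting vertex}, and that block contains no summation. The rest follows from the binomial theorem, by formulas which are the same for series and for integrals.

Let us say what is borrowed. The cutting into blocks is Sergeev's. The passage from the consistency equations to the $4$-simplex equation is stated in \cite{S} and belongs to the general theory of polygon equations \cite{KS,DMH,MM}; we prove it only to be self-contained. The discrete splitting vertex is Povolotsky's $q$-Hahn distribution \cite{P}. Its symmetry, Statement \ref{sym} below, was found by Corwin \cite{C}, and Barraquand \cite{B} proved it by a recursion. We give a proof which suits the integrals too. The new step is the use of this symmetry to turn the ``Star-Star'' into associativity.

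Sections 2 and 3 give the equations and the main statement, and Section 4 reduces it to five local moves. The moves are proved in Sections 4--6. Section 7 supplies the convergence of the integrals, a question which is not treated in \cite{S}.

\section{Preliminaries: ``Five-legs'' and 4-simplex}

Lower indices are regarded as incoming and upper ones as outgoing. In products of tensors, repeated indices are summed. Two tensors $\M_{a,b,c}^{d,e}$ and $\bM^{a,b,c}_{d,e}$, the ``Five-legs'', define the matrix
\begin{equation}\label{R}
R_{i_0,i_1,i_2,i_3}^{k_0,k_1,k_2,k_3}\;=\;\bM^{a,k_1,k_3}_{i_0,i_2}\;\M_{a,i_1,i_3}^{k_0,k_2}\;,
\end{equation}
for which we want the $4$-simplex equation
\begin{equation}\label{4s}
R_{0123}R_{0456}R_{1478}R_{2579}R_{3689}\;=\;R_{3689}R_{2579}R_{1478}R_{0456}R_{0123}\;.
\end{equation}
The three consistency equations of \cite{S} are
\begin{equation}\label{hex}
\M_{a_1,a_2,a_3}^{b_1,b_2}\,\M_{b_1,a_4,a_5}^{c_1,b_3}\,\M_{b_2,b_3,a_6}^{c_2,c_3}\;=\;
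\M_{a_3,a_5,a_6}^{b_2,b_3}\,\M_{a_2,a_4,b_3}^{b_1,c_3}\,\M_{a_1,b_1,b_2}^{c_1,c_2}\;,
\end{equation}
the same equation with $\bM^{a,b,c}_{d,e}$ in place of $\M_{a,b,c}^{d,e}$, and
\begin{equation}\label{mix}
\begin{aligned}
&\bM_{c_1,c_2}^{b_1,b_2,b_3}\,\M_{b_1,i_1,i_2}^{j_1,j_2}\,\bM_{j_1,i_3}^{a_1,\ell_1,j_3}\,
\M_{b_2,\ell_1,i_4}^{k_1,j_4}\,\bM_{j_2,j_4}^{a_2,k_2,\ell_4}\,\M_{b_3,j_3,\ell_4}^{k_3,k_4}\\[1mm]
&\qquad=\;\bM_{i_2,i_4}^{b_3,j_2,j_4}\,\M_{c_2,i_3,j_4}^{j_3,\ell_4}\,\bM_{i_1,\ell_4}^{b_2,j_1,k_4}\,
\M_{c_1,j_1,j_2}^{\ell_1,k_2}\,\bM_{\ell_1,j_3}^{b_1,k_1,k_3}\,\M_{b_1,b_2,b_3}^{a_1,a_2}\;.
\end{aligned}
\end{equation}

\begin{stat}\label{gen}
These three equations imply (\ref{4s}), provided that the sums may be taken in any order.
\end{stat}
\Proof Number the factors $R_{0123},\dots,R_{3689}$ by $r=1,\dots,5$. Write them as $\bM_r\M_r$ in the left hand side and as $\bM'_r\M'_r$ in the right hand side. Their indices are
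\[
\begin{array}{c|ll|ll}
r&\bM_r&\M_r&\bM'_r&\M'_r\\ \hline
1& i_0i_2\to a_1j_1j_3 & a_1i_1i_3\to j_0j_2 & l_0l_2\to b_1k_1k_3 & b_1l_1l_3\to k_0k_2\\
2& j_0i_5\to a_2j_4j_6 & a_2i_4i_6\to k_0j_5 & i_0l_5\to b_2k_4k_6 & b_2l_4l_6\to l_0k_5\\
3& j_1i_7\to a_3k_4j_8 & a_3j_4i_8\to k_1j_7 & i_1l_7\to b_3l_4k_8 & b_3i_4l_8\to l_1k_7\\
4& j_2j_7\to a_4k_5j_9 & a_4j_5i_9\to k_2k_7 & i_2i_7\to b_4l_5k_9 & b_4i_5l_9\to l_2l_7\\
5& j_3j_8\to a_5k_6k_9 & a_5j_6j_9\to k_3k_8 & i_3i_8\to b_5l_6l_9 & b_5i_6i_9\to l_3l_8
\end{array}
\]
With $\bM_*=\bM^{a_1,a_3,a_5}_{b_2,b_4}$ and $\M_*=\M_{b_1,b_3,b_5}^{a_2,a_4}$ the three equations read
\begin{equation}\label{three}
\begin{aligned}
\bM_1\bM_3\bM_5&=\bM'_4\bM'_2\,\bM_*\;,\\
\bM_*\,\M_1\bM_2\M_3\bM_4\M_5&=\bM'_5\M'_4\bM'_3\M'_2\bM'_1\,\M_*\;,\\
\M_*\,\M_2\M_4&=\M'_5\M'_3\M'_1\;.
\end{aligned}
\end{equation}
Applied one after another, they turn the ten factors of the left hand side into the ten primed factors.\footnote{Multiplied together with no contraction between them, the three lines of (\ref{three}) form the $5$-simplex equation for $\M_{i_0,i_2,i_4}^{k_1,k_3}\bM^{k_0,k_2,k_4}_{i_1,i_3}$, cf.\ \cite{S,DMH}.} \QED

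\section{The weights and the main statement}

Fix $\bl>0$ and put $Q=\bl+\bl^{-1}$, $\eta=\ii Q/2$. Faddeev's quantum dilogarithm is
\begin{equation}
\ph(x)\;=\;\exp\left(\frac14\int_{\mathbb{R}+\ii0}\frac{\EXP^{-2\ii xz}}{\sinh(\bl z)\sinh(\bl^{-1}z)}\,\frac{dz}{z}\right).
\end{equation}
It is meromorphic, has neither zeros nor poles for $|\im x|<Q/2$, tends to $1$ as $\re x\to-\infty$ uniformly in horizontal strips, and obeys the inversion relation $\ph(x)\ph(-x)=\ph(0)^2\,\EXP^{\ii\pi x^2}$; see \cite[Appendix]{FKV}. Let $\kappa=\EXP^{\ii\pi/4}\ph(0)^2$.

The two cases are treated together with the help of a dictionary:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\textrm{discrete case}&\textrm{continuous case}\\ \hline
\sum_a&\textrm{sum over }\mathbb{Z}_{\geq0}&\textrm{integral over a horizontal line}\\
\delta_{a,b}&\textrm{Kronecker symbol}&\delta(a-b)\\
\sk{a;b}&q^{2ab}&\EXP^{2\pi\ii ab}\\
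{[a]}&(q^2;q^2)_a&\kappa\,\ph(a-\eta)\\
(\lambda)_a&(q^{-2\lambda};q^2)_a&\ph(a-\lambda+\eta)/\ph(\eta-\lambda)\\
g(z)&1/(q^{2z};q^2)_\infty&\ph(z+\eta)\\
\theta(k)&(-1)^kq^{-k(k-1)}&\EXP^{-\ii\pi k(k+2\eta)}
\end{array}
\]
Here $(x;q^2)_a=\prod_{0\leq j<a}(1-xq^{2j})$, and $1/[a]=0$ for a negative discrete $a$. Put
\begin{equation}\label{w}
w_\lambda(a)=\frac{(\lambda)_a}{[a]}\;,\qquad
\bin{a}{k}=\frac{[a]}{[k][a-k]}\;,\qquad
P_{\lambda,\mu}(a|m)=\frac{w_\lambda(a)\,w_\mu(m-a)}{\sk{\mu;a}\,w_{\lambda+\mu}(m)}\;.
\end{equation}
Each leg with an index $a$ carries a spectral parameter $\lambda_a$. The merging, splitting and crossing vertices are
\begin{equation}\label{vert}
\begin{aligned}
&\Phi_{a,b}^{c}=\delta_{a+b,c}\;,\qquad
\bPsi^{a,b}_{c}=\bPhi^{b,a}_{c}=\delta_{a+b,c}\,P_{\lambda_a,\lambda_b}(a|c)\;,\\[1mm]
&\Lambda_{a,c}^{a',c'}=\delta_{a-a',c-c'}\,\sk{a';c'}\,\frac{[a][c]}{[a-a'][a'][c']}\;.
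\end{aligned}
\end{equation}
The parameters are conserved: $\lambda_c=\lambda_a+\lambda_b$ in the first line, and $\lambda_{a'}=\lambda_a$, $\lambda_{c'}=\lambda_c$ in the second. We call $a-a'$ the \emph{loss} of the crossing.

Every index of Section 2 now becomes a pair $\bs{a}=(a,\tilde a)$, and Sergeev's ``Five-legs'' are\footnote{The continuous weight of \cite{S} is $\rho_\lambda w_\lambda$ with $\rho_\lambda=\kappa\ph(\eta-\lambda)$. This multiplies $P_{\lambda,\mu}$ by $\rho_\lambda\rho_\mu/\rho_{\lambda+\mu}$, and so multiplies both sides of each move of Section 4 by the same constant. The result therefore holds in either normalisation.}
\begin{equation}\label{legs}
\M_{\bs a,\bs b,\bs c}^{\bs d,\bs e}\;=\;\Phi_{a,b}^{d}\;\Phi_{\tilde b,\tilde c}^{\tilde e}\;\Lambda_{\tilde a,c}^{\tilde d,e}\;,\qquad
\bM^{\bs a,\bs b,\bs c}_{\bs d,\bs e}\;=\;\bPsi^{a,b}_{d}\;\bPhi^{\tilde b,\tilde c}_{\tilde e}\;\delta_{\tilde a,\tilde d}\;\delta_{c,e}\;.
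\end{equation}
An external leg has the same parameter in both sides of an equation. For (\ref{mix}) one requires in addition, as in \cite{S},
\begin{equation}\label{cond}
\lambda_{c_1}=\lambda_{a_1}\;,\quad \lambda_{j_1}=\lambda_{\ell'_1}\;,\qquad
\lambda_{\tilde\imath_3}=\lambda_{\tilde k_2}\;,\quad \lambda_{\tilde\jmath_4}=\lambda_{\tilde\ell'_4}\;,
\end{equation}
where $j_1,\tilde\jmath_4$ belong to the left hand side and the primed indices to the right hand side.

In the discrete case all sums in (\ref{4s})--(\ref{three}) are finite and rational in $q^2$ and the $q^{2\lambda}$. It is thus enough to take $0<q<1$ and generic parameters.

In the continuous case we take $0<\im\lambda<\varepsilon$ for all parameters, with $\varepsilon$ small. The horizontal lines must be \emph{admissible}:
\begin{equation}\label{adm}
0<\im a<\im\lambda_a\quad\textrm{for every leg}\;,\qquad \im k>0\quad\textrm{for every loss } k\;.
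\end{equation}
This is the usual rule that a contour separates the ascending series of poles from the descending ones. Each connected product of vertices leaves one delta-function of its external indices, and an equation means the equality of the coefficients of these delta-functions. The coefficients are analytic, so the equality persists under analytic continuation, in particular to the contours $\mathbb{R}+\ii0$.

\begin{stat}[Sergeev]\label{main}
In both cases the ``Five-legs'' (\ref{legs}) satisfy the two equations (\ref{hex}) and, under the conditions (\ref{cond}), equation (\ref{mix}). With the parameters in (\ref{three}) subject to the same rules, the matrix (\ref{R}) satisfies the $4$-simplex equation (\ref{4s}).
\end{stat}

\noindent The proof takes Sections 4--6. For integrals, the changes of the order of integration made there and in Statement \ref{gen} are justified in Section 7.

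\section{Equations for the vertices}

Consider five moves:
\begin{align}
\Phi_{a,b}^{e}\,\Phi_{e,c}^{d}&\;=\;\Phi_{b,c}^{f}\,\Phi_{a,f}^{d}\;,\label{A}\\[1mm]
\bPsi^{e,c}_{d}\,\bPsi^{a,b}_{e}&\;=\;\bPsi^{a,f}_{d}\,\bPsi^{b,c}_{f}\;,\label{Abar}\\[1mm]
\Lambda_{a,c}^{a',c'}\,\Lambda_{b,c'}^{b',c''}\,\Phi_{a',b'}^{d'}&\;=\;\Phi_{a,b}^{d}\,\Lambda_{d,c}^{d',c''}\;,\label{B}\\[1mm]
\bPsi^{a,b}_{d}\,\Lambda_{b,c}^{b',c'}\,\Lambda_{a,c'}^{a',c''}&\;=\;\Lambda_{d,c}^{d',c''}\,\bPsi^{a',b'}_{d'}\;,\label{Bbar}\\[1mm]
\bPsi^{e_1,e_2}_{a}\,\Phi_{e_1,b}^{e_3}\,\bPsi^{c,e_4}_{e_3}\,\Phi_{e_2,e_4}^{d}&\;=\;
\bPsi^{f_1,f_2}_{b}\,\Phi_{a,f_2}^{f_3}\,\bPsi^{f_4,d}_{f_3}\,\Phi_{f_4,f_1}^{c}\;.\label{SS}
\end{align}
The last one is the ``Star-Star'' relation. It comes with the conditions $\lambda_a=\lambda_c$ and $\lambda_{e_3}=\lambda_{f_3}$.

The vertices $\Phi$ and $\Lambda$ are symmetric under the exchange of their two lines, and $\bPhi$ is the mirror image of $\bPsi$. Hence the moves for $\bPsi$ give the mirror moves for $\bPhi$. In (\ref{Abar}) and (\ref{SS}) the reflection only exchanges the two sides, and in (\ref{Bbar}) it reverses the order of the crossings.

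Substitute (\ref{legs}) into the consistency equations and follow the lines. Both sides fall into disjoint blocks with the following external legs:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|c}
\textrm{equation}&\textrm{block}&\textrm{mirror block}&\textrm{move}\\ \hline
(\ref{hex})& a_1,a_2,a_4\to c_1&\tilde a_4,\tilde a_5,\tilde a_6\to\tilde c_3&(\ref{A})\\
&\tilde a_1,a_3,a_5\to\tilde c_1,c_2&\tilde a_2,\tilde a_3,a_6\to\tilde c_2,c_3&(\ref{B})\\ \hline
(\ref{mix})& c_2,i_3\to k_3&\tilde\imath_1,\tilde\imath_2\to\tilde a_2&\Phi=\Phi\\
&\tilde c_1,i_2\to\tilde a_1,a_2,k_2&\tilde c_2,i_4\to\tilde k_1,\tilde k_3,k_4&(\ref{Bbar})\\
& c_1,i_1\to a_1,k_1&\tilde\imath_3,\tilde\imath_4\to\tilde k_2,\tilde k_4&(\ref{SS})
\end{array}
\]
In the last row the legs are listed in the order $a,b\to c,d$, and the conditions of (\ref{SS}) are exactly (\ref{cond}). Equation (\ref{hex}) for $\bM$ has the blocks of the first two rows with the arrows reversed. The first row gives (\ref{Abar}). The second has one and the same splitting vertex in both sides, since $\bM$ contains no crossing.

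By Statement \ref{gen} it remains to prove the five moves. Both sides of (\ref{A}) are $\delta_{a+b+c,d}$. Move (\ref{Abar}) says that
\begin{equation}\label{coass}
P_{\alpha+\beta,\gamma}(k|n)\,P_{\alpha,\beta}(l|k)\;=\;P_{\alpha,\beta+\gamma}(l|n)\,P_{\beta,\gamma}(k-l|n-l)\;.
\end{equation}
The weight of the inner leg cancels, and both sides are equal to
\[
\frac{w_\alpha(l)\,w_\beta(k-l)\,w_\gamma(n-k)}{\sk{\beta;l}\,\sk{\gamma;k}\,w_{\alpha+\beta+\gamma}(n)}\;.
\]

\section{The binomial theorem and the crossings}

The one summation formula we quote is the binomial theorem, together with its limiting case $w_\infty(a)=1/[a]$:
\begin{equation}\label{binom}
\sum_a w_\lambda(a)\sk{a;z}\;=\;\frac{g(z)}{g(z-\lambda)}\;,\qquad
\sum_a w_\infty(a)\sk{a;z}\;=\;g(z)\;.
\end{equation}
In the discrete case these are identities of power series in $q^{2z}$, see \cite[Section 1.3]{GR}. In the continuous case they are the integral Ramanujan formula and the Fourier transform of $1/\ph$, see \cite[Appendix]{FKV}. The first integral converges absolutely for $0<\im a<\im\lambda$ and $\im\lambda-Q<\im z<0$, the second for $\im a>0$ and $\im a-Q/2<\im z<0$.

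It follows that
\begin{equation}\label{conv}
\sum_{a+b=n}\frac{w_\lambda(a)\,w_\mu(b)}{\sk{\mu;a}}\;=\;w_{\lambda+\mu}(n)\;,
\end{equation}
where $\lambda=\infty$ is allowed. Indeed, the Fourier transform $\sum_n\sk{n;z}(\,\cdot\,)$ of this equality is
\[
\frac{g(z-\mu)}{g(z-\mu-\lambda)}\cdot\frac{g(z)}{g(z-\mu)}\;=\;\frac{g(z)}{g(z-\lambda-\mu)}\;.
\]
For integrals, $a$ and $b$ run over lines allowed in (\ref{binom}), close to the real axis, and one may take $\im z=-Q/4$.

Two relations without summation will also be used:
\begin{align}
&w_\lambda(a+k)\bin{a+k}{k}\;=\;w_\lambda(a)\,w_{\lambda-a}(k)\;=\;w_\lambda(k)\,w_{\lambda-k}(a)\;,\label{shift}\\
&\bin{a}{k}\;=\;\theta(k)\,\sk{a;k}\,w_a(k)\;.\label{refl}
\end{align}
The first is $(\lambda)_{a+k}=(\lambda)_a(\lambda-a)_k$. For the second, write $1-x=-x(1-x^{-1})$ in each factor of $[a]/[a-k]$, or, in the continuous case, apply the inversion relation to its two dilogarithms. Note that $\theta(k)\theta(l)=\sk{k;l}\,\theta(k+l)$.

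\begin{stat}
Moves (\ref{B}) and (\ref{Bbar}) hold.
\end{stat}
\Proof In both moves let $k=a-a'$ and $l=b-b'$ be the losses. Their sum $n=c-c''$ is fixed, and so are $d=a+b$ and $d'=d-n$. Remove from both sides the overall delta-symbol and the factor $\sk{d';c''}\,[c]/[c'']$. By (\ref{refl}) and (\ref{conv}), the left hand side of (\ref{B}) becomes
\[
\sum_{k+l=n}\sk{a-k;l}\bin{a}{k}\bin{b}{l}
\;=\;\theta(n)\sk{d;n}\sum_{k+l=n}\frac{w_a(k)\,w_b(l)}{\sk{b;k}}\;=\;\bin{d}{n}\;.
\]
By (\ref{shift}) and (\ref{conv}), with $\lambda=\lambda_a$ and $\mu=\lambda_b$, the left hand side of (\ref{Bbar}) becomes
\begin{align*}
&\sum_{k+l=n}P_{\lambda,\mu}(a'+k|d)\,\sk{b';k}\bin{a'+k}{k}\bin{b'+l}{l}\\
&\qquad=\;\frac{w_\lambda(a')\,w_\mu(b')}{\sk{\mu;a'}\,w_{\lambda+\mu}(d)}
\sum_{k+l=n}\frac{w_{\lambda-a'}(k)\,w_{\mu-b'}(l)}{\sk{\mu-b';k}}
\;=\;\bin{d}{n}P_{\lambda,\mu}(a'|d')\;.
\end{align*}
These are the two right hand sides. In the continuous case the conditions on the lines in (\ref{conv}) follow from (\ref{adm}). \QED

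\section{The ``Star-Star'': a Fourier image of associativity}

\begin{stat}\label{sym}
The Fourier transform of the splitting vertex is symmetric:
\begin{equation}\label{dual}
\sum_a P_{\lambda,\mu}(a|m)\,\sk{a;n}\;=\;\sum_a P_{\lambda,\mu}(a|n)\,\sk{a;m}\;.
\end{equation}
In the continuous case both vertices are taken on admissible lines.
\end{stat}
\Proof We use (\ref{conv}) twice. With the parameters $(\infty,a)$ and with (\ref{refl}) it gives
\[
\sk{a;n}\;=\;\sum_k\frac{[n]}{[n-k]}\,\sk{a;k}\,w_a(k)\;=\;\sum_k\frac{[k]}{\theta(k)}\bin{n}{k}\bin{a}{k}\;.
\]
With the parameters $(\lambda-k,\mu)$ and with (\ref{shift}) it gives
\[
\sum_aP_{\lambda,\mu}(a|m)\bin{a}{k}\;=\;\frac{w_\lambda(k)\,w_{\lambda+\mu-k}(m-k)}{\sk{\mu;k}\,w_{\lambda+\mu}(m)}
\;=\;\frac{w_\lambda(k)}{\sk{\mu;k}\,w_{\lambda+\mu}(k)}\bin{m}{k}\;.
\]
Hence the left hand side of (\ref{dual}) is $\sum_kC_k\bin{m}{k}\bin{n}{k}$, where $C_k$ depends neither on $m$ nor on $n$. For integrals, take $\im k$ positive and smaller than $\im a$ in both sides of (\ref{dual}). \QED

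\begin{stat}\label{star}
Move (\ref{SS}) holds.
\end{stat}
\Proof Let $\alpha,\beta,\gamma$ be the parameters of the legs $e_1,e_2,e_4$. By the conditions of (\ref{SS}), the legs $f_4,f_1,f_2$ also have the parameters $\alpha,\beta,\gamma$. Fix $a$ and $b$. Apart from $\delta_{a+b,c+d}$, the two sides are
\begin{align*}
X(c)&=\sum_eP_{\alpha,\beta}(e|a)\,P_{\alpha+\beta,\gamma}(c\,|\,b+e)\;,\\
Y(c)&=\sum_fP_{\beta,\gamma}(f|b)\,P_{\alpha,\beta+\gamma}(c-f\,|\,a+b-f)\;.
\end{align*}
Take the Fourier transforms. Apply (\ref{dual}) first to the sum over $c$, and then to the sum over $e$ or $f$:
\begin{align*}
\sum_cX(c)\sk{c;n}&=\sum_{e,k}P_{\alpha,\beta}(e|a)\,P_{\alpha+\beta,\gamma}(k|n)\,\sk{k;b+e}\\
&=\sum_{k,l}P_{\alpha+\beta,\gamma}(k|n)\,P_{\alpha,\beta}(l|k)\;\sk{l;a}\sk{k;b}\;,\\[2mm]
\sum_cY(c)\sk{c;n}&=\sum_{f,l}P_{\beta,\gamma}(f|b)\,P_{\alpha,\beta+\gamma}(l|n)\,\sk{f;n-l}\sk{l;a+b}\\
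&=\sum_{k,l}P_{\alpha,\beta+\gamma}(l|n)\,P_{\beta,\gamma}(k-l|n-l)\;\sk{l;a}\sk{k;b}\;.
\end{align*}
By (\ref{coass}) the results agree term by term.

In the discrete case the polynomials $\sum_cX(c)x^c$ and $\sum_cY(c)x^c$ thus agree at all the points $x=q^{2n}$, so $X=Y$. In the continuous case let $\im l$, $\im k$, $\im n$ be the halves of $\im\alpha$, $\im(\alpha+\beta)$, $\im(\alpha+\beta+\gamma)$. Then every vertex above is admissible, $\re n$ is arbitrary, and $X=Y$ by the uniqueness of the Fourier transform. \QED

This completes the proof of Statement \ref{main} in the discrete case, and its algebraic part in the continuous case.

\section{The dilogarithm: contours and convergence}

Call a product of the vertices (\ref{vert}) a \emph{diagram}. We need finitely many diagrams: the sides of the equations, and the two intermediate products in the proof of Statement \ref{gen}. None of them has an oriented cycle.

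\medskip\noindent\textbf{Contours.} The choice $\im a=\frac12\im\lambda_a$ respects all delta-functions, but makes the losses real. Perturb it, starting from the incoming legs, so that every loss gets a small positive imaginary part. A move replaces a connected piece of a diagram by another one, and at most replaces one loss by two with the same sum, or conversely. So a small perturbation extends to the new piece, with the losses still in the upper half-plane. Thus each chain of moves can be performed on admissible lines. Conditions (\ref{adm}) are open and convex, so by Cauchy's theorem and analyticity the resulting equality holds on all admissible lines.

\medskip\noindent\textbf{Convergence.} Let $x_+=\max(x,0)$. On a horizontal line free of zeros and poles, $|\ph(x)|$ lies between two constant multiples of $\exp(-2\pi\im x\,(\re x)_+)$, by the asymptotics and the inversion relation. Say that a function has the \emph{rate} $H$ if its modulus is at most
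\[
\mathrm{const}\cdot\exp\bigl(-\pi QH(x)+O(\varepsilon)|x|\bigr)\;,
\]
where $x$ is the vector of the real parts of its indices. We denote these real parts by the same letters as the indices. Put $h(a,b)=a_++b_+-(a+b)_+\geq0$. The rates are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
\textrm{function}&\sk{a;b}^{\pm1}&[a]^{\pm1}&w_\lambda(a)^{\pm1}&\theta(k)^{-1}&P(a|a+b)\\ \hline
\textrm{rate}&0&\mp a_+&\pm2a_+&k&2h(a,b)
\end{array}
\]
They add under multiplication, and they are Lipschitz and positively homogeneous. Hence there is a simple test. Set the fixed indices to zero. If the rate of the integrand is then positive away from the origin, the integral converges absolutely for small $\varepsilon$, locally uniformly in the fixed indices. We have three kinds of integrals to test.

\begin{enumerate}
\item \emph{A diagram.} To the rate of each vertex add $a_+$ for every incoming index $a$, and subtract $a_+$ for every outgoing one. This does not change the total when the external indices are zero. Each merging or splitting vertex now contributes $h(a,b)$, and each crossing contributes $k_+$, where $k$ is its loss. So $H\geq0$. Suppose $H=0$. Twice the sum of the losses is the difference between the incoming and the outgoing totals, which is zero. No loss is positive, so all losses vanish. Since $h(a,-a)=|a|$, a vertex with zero incoming indices then has zero outgoing ones. Therefore all indices vanish.

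\item \emph{The double integral in Statement \ref{sym}.} At $m=n=0$ the rate is
$2|a|-a_++2k_++(a-k)_+$. It is positive unless $a=k=0$.

\item \emph{The double integrals in Statement \ref{star}.} Each has two factors $P$. When $a=b=n=0$, one of them has the form $P(x|0)$, with the rate $2|x|$. When also $x=0$, the other has the form $P(y|0)$, where $y$ is the second integration variable.
\end{enumerate}
So Fubini's theorem applies wherever we have used it, and the functions $X(c)\sk{c;n}$ and $Y(c)\sk{c;n}$ are continuous and integrable. Statement \ref{main} is proved. \QED

\section{Summary and concluding remarks}

Sergeev's solution rests on five moves. Two of them contain no summation, two are the convolution formula (\ref{conv}), and the fifth is the Fourier transform of (\ref{coass}). We add three remarks, which the proof does not use.

\medskip\noindent\textbf{Remark 1.} The rules for the spectral parameters can be solved explicitly. Write $R(\lambda_a,\lambda_b\,|\,\lambda_{\tilde b},\lambda_{\tilde c})$, where the arguments refer to the factor $\bM^{\bs a,\bs b,\bs c}_{\bs d,\bs e}$ of $R$. The left hand side of (\ref{4s}) is then
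\begin{align*}
&R_{0123}(\alpha,\beta+\gamma'\,|\,\mu,\nu)\;R_{0456}(\alpha+\beta,\gamma\,|\,\rho,\sigma)\;
R_{1478}(\beta,\gamma'\,|\,\rho',\sigma'+\tau')\\
&\qquad\times\;R_{2579}(\xi,\zeta\,|\,\rho+\sigma,\tau)\;R_{3689}(\xi',\zeta'\,|\,\sigma',\tau')\;,
\end{align*}
with sixteen free parameters. In the right hand side each primed parameter is exchanged with its unprimed partner.

\medskip\noindent\textbf{Remark 2.} The two introductory examples of \cite{S} need no special functions. In the first, $\M=\bM=\delta_{a+b,d}\,\delta_{b+c,e}\sk{a;c}$. Both sides of (\ref{hex}) are the same delta-symbols times $\sk{a_1;a_3+a_5}\sk{a_2;a_5+a_6}\sk{a_3;a_6}$, and the two Gauss sums in (\ref{mix}) agree term by term under $j'_2=b_2+k_2-k_1$. In the second example the crossings are diagonal exponents, which cancel by bilinearity, and $P(a|m)=w_aw_{m-a}/w_m$. The table of Section 4 then leaves only (\ref{SS}), which is the hypothesis made on $w$ in that example.

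\medskip\noindent\textbf{Remark 3.} Following the lines in (\ref{R}) itself, one finds
\[
R\;=\;\Bigl(\bPsi^{a,k_1}_{i_0}\,\Phi_{a,i_1}^{k_0}\Bigr)\,
\Bigl(\Lambda_{\tilde\imath_0,i_3}^{\tilde k_0,k_2}\,\delta_{i_2,k_3}\Bigr)\,
\Bigl(\Phi_{\tilde\imath_1,\tilde\imath_3}^{\tilde k_2}\,\bPhi^{\tilde k_1,\tilde k_3}_{\tilde\imath_2}\Bigr)\;.
\]
The three factors act in different tensor components, and they involve only the directions $01$, $023$ and $123$ respectively. The vertex model on the hypercubic lattice is therefore a product of layers of dimension at most three. The genuinely four-dimensional theory sought in \cite{S} seems to require other ``Five-legs''.

\end{document}
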